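\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ug}{\mathcal{U}}
\newcommand{\Ul}{\mathcal{L}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\act}{\triangleright}

\begin{document}
\begin{center}
{\LARGE Dirac Operators on Quantum Flag\\[1mm]
Manifolds by Compression}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of U. Kr\"ahmer's theorem that the
Heckenberger--Kolb calculi on quantized irreducible flag manifolds are
realized by bounded commutators with a Dirac operator. The operator is
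obtained by compressing $E_r\otimes c+E_r^*\otimes c^*$ to the spinor
fields, where $E_r$ is a single Chevalley generator and $c$ is a single
matrix. Its commutators are then read off from the Leibniz rule for $E_r$.
\end{abstract}

\section{Introduction}
A differential calculus on a quantum space can be derived from covariance,
following S.L. Woronowicz \cite{W}, or from commutators with a self-adjoint
operator, following A. Connes \cite{C}. The two methods need not agree: the
usual covariant calculi on $SU_q(2)$ do not come from bounded commutators
\cite{S}. U. Kr\"ahmer \cite{K} discovered that they do agree on quantized
irreducible flag manifolds. Our purpose is to give a simpler proof of his
theorem.

Let $M=G/P$ be an irreducible flag manifold and let $q>1$. Let
$(\Gamma_\pm,d_\pm)$ be the two first-order calculi over $\CC_q[M]$ found by
I. Heckenberger and S. Kolb \cite{HK1}, and let $(\Gamma,d)$ be their direct
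sum. The theorem reads as follows.
\begin{quote}\itshape
On the Hilbert space of square-integrable quantum spinor fields there are
operators $D_\pm$, with a common dense domain, whose sum $D$ is essentially
self-adjoint and is a $q$-analogue of the Dirac operator of $M$. Their
commutators with all $b\in\CC_q[M]$ are bounded. The calculi with
differentials $\ii[D_\pm,b]$ and $\ii[D,b]$ are isomorphic to $\Gamma_\pm$
and $\Gamma$.
\end{quote}
As in \cite{K}, compactness of the resolvent is not part of the statement.

The proof in \cite{K} builds a tangent space inside the locally finite part
of $U_q(\mathfrak g)$ and defines $D$ as a sum over bases which are dual for
the quantum Killing form. One then has to verify that this sum preserves the
spinor fields and to compute the coproducts of the tangent vectors. The
calculus is identified by means of an auxiliary calculus on $\CC_q[G]$. Later
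treatments aim at finer results and use more structure. Kr\"ahmer and
M. Tucker-Simmons \cite{KT} work with quantum root vectors and Koszul
duality, which also underlie T. Tanisaki's recent description of the
Dolbeault complex \cite{T}. B. Das, R. \'O Buachalla and P. Somberg
\cite{DOS} deduce self-adjointness and boundedness of commutators from a
positive definite Hermitian structure on the whole de Rham complex of
\cite{HK2}.

We write down only one term of the sum and project. Let $E_r$ be the one
generator $E_i$ that does not belong to the Levi factor, let $c$ be the
analogue of Clifford multiplication by $F_r$, and let $\Pi$ be the orthogonal
projection from spinor-valued functions on the quantum group onto spinor
fields. We set
$$
	D=\Pi\,(E_r\otimes c+E_r^*\otimes c^*)\,\Pi .
$$
By its very form this operator is symmetric and preserves the spinor fields.
Its commutators are bounded because $\Pi$ commutes with $b\in\CC_q[M]$ and
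$[E_r,b]$ is multiplication by $E_r\act b$. It remains to see that $\Pi$
destroys no one-form. This holds because a lowest weight vector and a highest
weight vector of opposite weights pair non-trivially. Thus the proof needs no
tangent space inside $U_q(\mathfrak g)$, no quantum Killing form, no explicit
coproducts except those of the generators, and no calculus on $\CC_q[G]$.

The closest precedent is the treatment of Podle\'s' sphere by K. Schm\"udgen
and E. Wagner \cite{SW}. They build $D$ from the generators $E,F$ and regard
these as derivations into $\CC_q[SL_2]$; in rank one no projection is needed.
Forming a first-order operator by differentiating and then projecting is a
classical device of E.M. Stein and G. Weiss \cite{StW}. From \cite{K} we keep
the spinor bundle, the multiplicity argument which quantizes Clifford
multiplication, and the Peter--Weyl argument for self-adjointness. No result
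of that paper is assumed.

Sections~\ref{p} and \ref{f} contain standard material. The matrix $c$ and
the spinor fields are introduced in Sections~\ref{c} and \ref{s}.
Section~\ref{d} defines $D$ and compares it with the classical operator and
with those of \cite{K} and \cite{DS}. Section~\ref{k} identifies the calculi
and completes the proof.

\section{Quantum groups}\label{p}
The facts recalled here can be found in \cite[Chapters~6, 7, 11]{KS} and
\cite[Chapters~4, 5]{Ja}. Let $\mathfrak g$ be a complex simple Lie algebra
with simply connected group $G$, simple roots $\alpha_i$, fundamental weights
$\omega_i$, weight lattice $\mathbf P$ and invariant form
$\langle\cdot,\cdot\rangle$. For $q>1$ let $\Ug=U_q(\mathfrak g)$ be the Hopf
$*$-algebra with generators $E_i,F_i$ and $K_\mu$, $\mu\in\mathbf P$. The
$K_\mu$ are self-adjoint and group-like. With $K_i=K_{\alpha_i}$ we have
$E_i^*=K_iF_i$ and
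\begin{equation}\label{cop}
	\Delta(X)=X\otimes1+K_i\otimes X,\qquad S^{-1}(X)=-XK_i^{-1}
	\qquad\mbox{for }X=E_i,\,E_i^*.
\end{equation}
We write $\Delta(X)=X_{(1)}\otimes X_{(2)}$. By a \emph{module} we mean a sum
of finite-dimensional modules of type~1 with weights in $\mathbf P$. Tensor
products and duals are formed with $\Delta$ and $S$. Modules are semisimple.
The simple ones $V_\lambda$ are classified by their highest weights, have the
classical characters, and admit inner products which make them
$*$-representations. A highest or lowest weight vector generates a simple
submodule.

The Hopf $*$-algebra $\A=\CC_q[G]$ is the direct sum of the
finite-dimensional spaces $\A(\lambda)$ of matrix coefficients of the
$V_\lambda$. These are stable under the commuting actions
$X\act f=f_{(1)}f_{(2)}(X)$ and $f\triangleleft X=f_{(1)}(X)f_{(2)}$, and
$$
	X\act(fg)=(X_{(1)}\act f)(X_{(2)}\act g),\qquad
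	(X\act f)^*=S(X)^*\act f^*.
$$
The Haar state $h$ defines an inner product $(f,g)=h(f^*g)$ for which the
$\A(\lambda)$ are mutually orthogonal. Invariance of $h$ gives
$h((Y\act f)g)=h(f\,(S(Y)\act g))$, and taking $Y=S(X)^*$ we get
$$
	(X\act f,g)=(f,X^*\act g).
$$
Left multiplication is a $*$-representation of $\A$ by bounded operators.
Indeed, the matrix coefficients in an orthonormal basis satisfy
$\sum_jt_{jk}^*t_{jk}=1$, so that $\sum_j\|t_{jk}f\|^2=\|f\|^2$.

\section{Quantum flag manifolds}\label{f}
An irreducible flag manifold $M=G/P$ is specified by a simple root $\alpha_r$
which has coefficient one in the highest root. We have
$\mathfrak g=\mathfrak u_-\oplus\mathfrak l\oplus\mathfrak u_+$, where
$\mathfrak l$ is the Levi factor and $\mathfrak u_\pm$ are simple
$\mathfrak l$-modules of dimension $m=\dim_\CC M$. The highest weight of
$\mathfrak u_-$ is $-\alpha_r$.

Let $\Ul=U_q(\mathfrak l)$ be the Hopf $*$-subalgebra of $\Ug$ generated by
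all $K_\mu$ and the $E_i,F_i$ with $i\neq r$. Our conventions and statements
about modules apply to $\Ul$ as well. For any $\Ul$-module, $\Pi$ denotes the
projection onto the invariant vectors along the non-trivial isotypic
components. It commutes with all $\Ul$-linear maps, and in a
$*$-representation it is an orthogonal projection.

The quantum flag manifold is described by the $*$-algebra
$$
	\B=\CC_q[M]=\{b\in\A\mid Y\act b=\varepsilon(Y)b
	\mbox{ for all }Y\in\Ul\}.
$$
Put $E_+=E_r$ and $E_-=E_r^*=K_rF_r$. For $b\in\B$, $f\in\A$ and $Y\in\Ul$,
the invariance of $b$ and (\ref{cop}) give
\begin{align}
	Y\act(bf)&=b\,(Y\act f),\label{lin}\\
	E_\pm\act(bf)&=(E_\pm\act b)f+b\,(E_\pm\act f).\label{leib}
\end{align}

\section{Clifford multiplication}\label{c}
The homogeneous spin$^\CC$ structures on $M$ have the spinor modules
$\Sigma_{\rm cl}=\Lambda\mathfrak u_-\otimes\CC_{k\omega_r}$,
$k\in\mathbb Z$, of dimension $2^m$. The canonical one has $k=0$. If $M$ is
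spin, the spin structure is obtained by taking for $k\omega_r$ half the sum
of the roots of $\mathfrak u_+$. In all cases Clifford multiplication is an
injective $\mathfrak l$-linear map
$\gamma:\mathfrak u_+\oplus\mathfrak u_-\to\End(\Sigma_{\rm cl})$; see
\cite{Fr} for the classical theory.

Fix $k$ and let $\Sigma$ be a $*$-representation of $\Ul$ with the character
of $\Sigma_{\rm cl}$. We let $\Ul$ act on $\End(\Sigma)$ by
$Y\cdot T=Y_{(2)}TS^{-1}(Y_{(1)})$. Then $(Y_{(2)}\cdot T)Y_{(1)}=YT$, which
says that
\begin{equation}\label{ev}
	\Sigma\otimes\End(\Sigma)\to\Sigma,\qquad v\otimes T\mapsto Tv
\end{equation}
is $\Ul$-linear. By (\ref{cop}) we have $X\cdot T=[X,T]K_i^{-1}$ for
$X=E_i,E_i^*$, $i\neq r$.

\begin{prop}\label{exist}
There is a non-zero $c\in\End(\Sigma)$ such that
\begin{equation}\label{cond}
	K_\mu cK_\mu^{-1}=q^{-\langle\mu,\alpha_r\rangle}c\quad(\mu\in\mathbf P),
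	\qquad [E_i,c]=0\quad(i\neq r).
\end{equation}
\end{prop}
\begin{pf}
The conditions describe the highest weight vectors of weight $-\alpha_r$. The
modules $\End(\Sigma)$ and $\End(\Sigma_{\rm cl})$ have the same character
and hence the same multiplicities, and the second contains
$\gamma(\mathfrak u_-)$.
\end{pf}

Everything below holds for every such $c$. This freedom corresponds to the
choice of the embedding $\gamma$ in \cite{K}. Put $c_+=c$, $c_-=c^*$ and
$C_\pm=\Ul\cdot c_\pm$. Taking adjoints in (\ref{cond}) shows that $c_-$ is a
lowest weight vector of weight $\alpha_r$. So $C_\pm$ are simple. The central
element $K_{\omega_r}$ of $\Ul$ acts on them by the distinct scalars
$q^{\mp\langle\omega_r,\alpha_r\rangle}$, hence $C_+\cap C_-=0$.

\begin{prop}\label{pair}
In an $\Ul$-module $N$, let $x_+\neq0$ be a lowest weight vector of weight
$\alpha_r$, or let $x_-\neq0$ be a highest weight vector of weight
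$-\alpha_r$. Then $\Pi(x_\pm\otimes c_\pm)$ is a non-zero element of
$N\otimes C_\pm$.
\end{prop}
\begin{pf}
The simple module $\Ul x_\pm$ is isomorphic to the dual of $C_\pm$. Let
$e:\Ul x_\pm\otimes C_\pm\to\CC$ be the evaluation, an $\Ul$-linear map. The
non-zero functional $e(x_\pm\otimes\,\cdot\,)$ vanishes on all weight spaces
of $C_\pm$ except the one of weight $\mp\alpha_r$, which is $\CC c_\pm$.
Therefore $e(\Pi(x_\pm\otimes c_\pm))=e(x_\pm\otimes c_\pm)\neq0$.
\end{pf}

\section{The spinor bundle}\label{s}
The tensor product $\A\otimes\Sigma$ is a $*$-representation of $\Ul$. Its
invariant vectors form the space of \emph{spinor fields}
$$
	\Sp=\Pi(\A\otimes\Sigma),
$$
the sections of a quantum homogeneous vector bundle as in \cite{GZ}. Let
$\Hi$ be its completion. By (\ref{lin}), left multiplication by $b\in\B$ is
an $\Ul$-linear operator on $\A\otimes\Sigma$, so it commutes with $\Pi$.
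This gives a bounded $*$-representation of $\B$ on $\Hi$.

More generally, $\A\otimes\End(\Sigma)$ acts on $\A\otimes\Sigma$ by the
bounded operators $(a\otimes T)(f\otimes v)=af\otimes Tv$.

\begin{prop}\label{mult}
Let $\xi\in\A\otimes\End(\Sigma)$.
\begin{itemize}
\item[\rm(a)] For all $\psi\in\Sp$ we have $\Pi(\xi\psi)=(\Pi\xi)\psi$.
\item[\rm(b)] If $\xi\psi=0$ for all $\psi\in\Sp$, then $\xi=0$.
\end{itemize}
\end{prop}
\begin{pf}
(a) Since $\psi$ is invariant, $a\otimes T\mapsto a\otimes\psi\otimes T$ is
an $\Ul$-linear map into $\A\otimes\A\otimes\Sigma\otimes\End(\Sigma)$.
Multiplying the first two factors and applying (\ref{ev}) to the last two, we
see that $\xi\mapsto\xi\psi$ is $\Ul$-linear. So it commutes with $\Pi$.

(b) Let $\mu$ be the highest weight of a simple summand of $\Sigma$, and let
$\lambda$ be the dominant weight in its orbit under the Weyl group of
$\mathfrak g$. Then $\mu$ is a weight of $V_\lambda$. For $i\neq r$ we have
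$\langle\mu,\alpha_i\rangle\geq0$, so $\mu+\alpha_i$ is longer than $\lambda$
and is not a weight of $V_\lambda$. Thus the summand occurs in $V_\lambda$.
Consequently there are a finite-dimensional $\Ug$-module $V$ and an
$\Ul$-linear surjection $p:V^*\to\Sigma$.

Choose dual bases $v_j,v^j$ of $V,V^*$ and put $t_{nj}(X)=v^n(Xv_j)$. The
tensor $\sum_jv_j\otimes v^j$ is invariant and $v_j\mapsto t_{nj}$ is
$\Ug$-linear. Hence $\psi_n=\sum_jt_{nj}\otimes p(v^j)$ lies in $\Sp$. The
identity $f_{(2)}S^{-1}(f_{(1)})=\varepsilon(f)$ for $f=t_{lj}$ gives
$$
	\sum_n\psi_n\,S^{-1}(t_{ln})=1\otimes p(v^l).
$$
As $\xi$ commutes with right multiplication by $\A$, it annihilates
$1\otimes\Sigma$. This means $\xi=0$.
\end{pf}

\section{The Dirac operator}\label{d}
Let $E_\pm\otimes c_\pm$ act on $\A\otimes\Sigma$ by
$f\otimes v\mapsto(E_\pm\act f)\otimes c_\pm v$. We define operators on $\Sp$
by
$$
	D_\pm\psi=\Pi\bigl((E_\pm\otimes c_\pm)\psi\bigr),\qquad D=D_++D_-.
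$$
They commute with the right action of $\Ug$ on $\Sp$, because $\Pi$ and
$E_\pm\otimes c_\pm$ do.

\begin{prop}\label{sa}
The operator $D$ is essentially self-adjoint on $\Sp$, and $\Hi$ has an
orthonormal basis of eigenvectors of $D$.
\end{prop}
\begin{pf}
The operators $E_\pm\otimes c_\pm$ are formal adjoints of each other and
$\Pi$ is an orthogonal projection, so $D$ is symmetric. All three operators
preserve the mutually orthogonal finite-dimensional spaces
$\A(\lambda)\otimes\Sigma$. Hence $D$ is an orthogonal direct sum of
Hermitian matrices.
\end{pf}

We now check that $D$ is the expected operator; Section~\ref{k} does not
depend on this. Observe that the proof of Proposition~\ref{mult}(a) works
equally for $\xi\in N\otimes\End(\Sigma)$, where $N$ is any $\Ul$-module
acting on $\A$ through an $\Ul$-linear map $N\otimes\A\to\A$.

\medskip\noindent\emph{The classical operator.}
For $q=1$ the map $\Pi$ is the average over the compact form of the Levi
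group. Scale the invariant metric of $M$ so that $E_r$ has length one, and
let $X_1,\ldots,X_m$ be an orthonormal basis of $\mathfrak u_+$. Since $M$ is
a symmetric space, its Dirac operator is
$$
	-\sum_j\bigl(X_j\otimes\gamma(X_j^*)+X_j^*\otimes\gamma(X_j)\bigr),
$$
where $\gamma(X^*)=\gamma(X)^*$; see \cite[Section~3.5]{Fr}. By Schur's lemma
the average of $E_r\otimes\gamma(E_r^*)$ is
$\frac1m\sum_jX_j\otimes\gamma(X_j^*)$. So for $c=-m\gamma(F_r)$ the
observation above, with $N=\mathfrak u_\pm$, shows that $D$ is exactly the
classical Dirac operator.

\medskip\noindent\emph{Kr\"ahmer's operator.}
For $q>1$ take $N=\ad(\Ul)E_r$, where $\ad(Y)X=Y_{(1)}XS(Y_{(2)})$. For
$i\neq r$ the defining relations of $\Ug$ give $\ad(F_i)E_r=0$ and
$\ad(E_i)^{1-a_{ir}}E_r=0$, where $(a_{ij})$ is the Cartan matrix. So $N$ is
the finite-dimensional simple module with lowest weight $\alpha_r$
\cite[Chapter~5]{Ja}. The map $X\otimes f\mapsto X\act f$ is $\Ul$-linear.
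Hence $D_+$ acts on $\Sp$ as the invariant tensor $\Pi(E_r\otimes c)$, which
is non-zero by Proposition~\ref{pair}. By Schur's lemma,
\begin{equation}\label{sum}
	D_+=\sum_{j=1}^mX_j\otimes c_j
\end{equation}
for dual bases $X_j$ of $N$ and $c_j$ of $C_+$.

In \cite{K} functions multiply from the right. One passes to that convention
by the antilinear map $f\otimes v\mapsto f^*\otimes\bar v$. It replaces
$h(f^*g)$ by $h(fg^*)$, left multiplication by $b^*$ by right multiplication
by $b$, and (\ref{sum}) by $\sum_jS^{-1}(X_j^*)\otimes\bar c_j$. This is the
sum which is added to its adjoint in \cite[Section~7]{K}, apart from a power
of $K_{\omega_r}$. That factor acts on spinor fields through an
$\Ul$-automorphism of the fibre and can be absorbed in $c$.

\medskip\noindent\emph{Podle\'s' sphere.}
For $\mathfrak g=\mathfrak{sl}_2$ and $k=1$, the space $\Sp$ is the sum of
the weight spaces of $\A$ of weights $-\omega_1$ and $\omega_1$. Here
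$E_\pm\otimes c_\pm$ already preserve $\Sp$. Taking for $c$ a matrix unit we
find
$$
	D=\begin{pmatrix}0&E_1^*\\E_1&0\end{pmatrix}.
$$
Up to a constant and the exchange of left and right, this is the form given
in \cite{SW} to the operator of L. D\k{a}browski and A. Sitarz \cite{DS}.

\section{The differential calculus}\label{k}
A first-order calculus over $\B$ is a $\B$-bimodule with a derivation $d$
from $\B$ into it such that the elements $b'\,db$ span the bimodule. A
finite-dimensional covariant calculus is determined by its quantum tangent
space, a space of functionals on $\B$. Its relations are
\begin{equation}\label{rel}
	\sum_jb_j'\,db_j=0\quad\Longleftrightarrow\quad
	\sum_jb_j'\,(X\act b_j)=0\ \mbox{ for all tangent vectors }X,
\end{equation}
see \cite[Section~2.3.3]{HK2}. The calculi $\Gamma_+$ and $\Gamma_-$ are
those whose tangent spaces are the restrictions to $\B$ of $\Ul E_r=\Ul E_+$
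and $\Ul F_r=\Ul E_-$; see \cite[Theorem~7.2]{HK1} and
\cite[Propositions~3.3, 3.4]{HK2}. (The coproduct used there is carried to
ours by $E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$, which just
interchanges the two calculi.) The calculus $\Gamma$ is
$\Gamma_+\oplus\Gamma_-$ with $db=(d_+b,d_-b)$. This description of the
calculi is all that we take from \cite{HK1,HK2}.

By (\ref{leib}) the maps $b\mapsto E_\pm\act b$ are derivations $\B\to\A$. So
the spans $\Omega_\pm=\B\,(E_\pm\act\B)\subset\A$ are calculi over $\B$.

\begin{prop}\label{scalar}
The map $b'\,d_\pm b\mapsto b'(E_\pm\act b)$ is an isomorphism of calculi
$\Gamma_\pm\to\Omega_\pm$. With respect to $\Ul$, every non-zero element of
$\Omega_+$ is a lowest weight vector of weight $\alpha_r$, and every non-zero
element of $\Omega_-$ is a highest weight vector of weight $-\alpha_r$.
\end{prop}
\begin{pf}
Let $a=\sum_jb_j'(E_\pm\act b_j)$. By (\ref{lin}),
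$$
	Y\act a=\sum_jb_j'\,(YE_\pm\act b_j)\qquad\mbox{for all }Y\in\Ul.
$$
So the right-hand condition in (\ref{rel}) is equivalent to $a=0$, which
proves the first claim. The second follows from the same formula on moving
$Y$ past $E_\pm$ onto the invariant elements $b_j$. Indeed,
$K_\mu E_\pm=q^{\pm\langle\mu,\alpha_r\rangle}E_\pm K_\mu$, and for $i\neq r$
we have $F_iE_+=E_+F_i$ and $E_iE_-\in\CC E_-E_i$.
\end{pf}

We identify $\Gamma$ with $\Omega_+\oplus\Omega_-$ and let it act on $\Sp$ by
$$
	\pi(a_+,a_-)\psi=\ii\,\Pi\bigl((a_+\otimes c_++a_-\otimes c_-)\psi\bigr).
$$
Being compressions of bounded operators, the $\pi(a_+,a_-)$ extend to bounded
operators on $\Hi$. Since $\Pi$ commutes with $\B$, the map $\pi$ is a
homomorphism of $\B$-bimodules.

\begin{prop}\label{main}
The map $\pi$ is injective, and for $b\in\B$ we have on $\Sp$
$$
	\pi(d_\pm b)=\ii[D_\pm,b],\qquad\pi(db)=\ii[D,b].
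$$
\end{prop}
\begin{pf}
Equation (\ref{leib}) says that
$[E_\pm\otimes c_\pm,b]=(E_\pm\act b)\otimes c_\pm$. Applying $\Pi$, which
commutes with $b$, gives the formulas.

Suppose that $\pi(a_+,a_-)=0$. By Proposition~\ref{mult}(a) the element
$$
	\Pi(a_+\otimes c_+)+\Pi(a_-\otimes c_-)\in\A\otimes\End(\Sigma)
$$
annihilates $\Sp$, so it is zero by Proposition~\ref{mult}(b). Its two terms
lie in $\A\otimes C_+$ and $\A\otimes C_-$, and $C_+\cap C_-=0$, so both
vanish. Propositions~\ref{scalar} and \ref{pair} now force $a_+=a_-=0$.
\end{pf}

Each $b\in\B$ is bounded, preserves the core $\Sp$, and has a bounded
commutator with $D$ there. It therefore preserves the domain of the
self-adjoint closure of $D$, and $\pi(db)=\ii[D,b]$ holds on that domain.
Moreover $\pi(db)^*=\pi(d(b^*))$ because $D$ is symmetric. Together with
Section~\ref{d}, the following is thus the theorem stated in the
introduction.

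\begin{cor}
The calculi over $\CC_q[M]$ with differentials $\ii[D_\pm,\,\cdot\,]$ and
$\ii[D,\,\cdot\,]$ consist of bounded operators on $\Hi$. The map $\pi$
identifies the first two with $\Gamma_\pm$, and the third, as a $*$-calculus,
with $\Gamma$.
\end{cor}

\end{document}
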